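\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{problem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Xc}{\mathcal{X}}
\newcommand{\Yc}{\mathcal{Y}}
\newcommand{\Wc}{\mathcal{W}}
\newcommand{\Xf}{\mathfrak{X}}
\newcommand{\Wf}{\mathfrak{W}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\gw}{\langle\alpha\rangle}
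\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\age}{age}
\DeclareMathOperator{\vdim}{vdim}

\begin{document}

\title{Gromov--Witten invariants and terminal singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We define Gromov--Witten invariants of projective threefolds with arbitrary terminal singularities, in every genus and with descendants of cohomology classes of positive degree. They can be computed on any resolution, are constant in families, are preserved by flops, and agree with the orbifold invariants when the singularities are quotient singularities. In particular a smoothing and a resolution have the same invariants, which extends the conifold transition formula of Li and Ruan to all terminal threefolds. The construction works in higher dimension under a lower bound on discrepancies. It covers the genus zero invariants of fourfolds with isolated Gorenstein terminal singularities, and the quantum period of every terminal Fano variety. Cones over hypersurfaces show that such a bound is necessary.
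\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\subsection{Outline}
This paper is about counting maps
\[
(C,p_1,\ldots,p_m)\to X
\]
from curves to a projective variety $X$ with terminal singularities. These are the singularities created by the minimal model program. Ruan's proposal to follow Gromov--Witten invariants through that program \cite{Ruan,LR} therefore needs invariants of such targets, beginning in dimension three. The usual construction of the virtual class does not apply to them. There are three smooth substitutes for $X$:
\begin{itemize}
\item \textbf{A resolution.} This always exists but is not unique. It is rarely crepant, so the lifts of a given curve class have different virtual dimensions.
\item \textbf{A smoothing.} Its invariants are the ones that any deformation invariant theory must assign to $X$. It need not exist, and there may be several.
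\item \textbf{An orbifold.} The canonical stack of $X$ has Gromov--Witten invariants \cite{CR,AGV}, but only when $X$ has quotient singularities.
\end{itemize}
The problem is to define invariants of $X$ that agree with all three. We make two contributions.
\begin{enumerate}[label=(\roman*)]
\item \textbf{Threefolds.} We solve the problem for every projective terminal threefold, in all genera, for descendants of classes of positive degree. The classification of terminal singularities is not used.
\item \textbf{Higher dimension.} We solve it under an explicit inequality between the dimension, the genus and the minimal discrepancy. We show that resolutions and smoothings can disagree when the inequality fails.
\end{enumerate}

The first comparison of this kind is the formula of Li and Ruan for conifold transitions \cite{LR}. It was proved algebraically by Liu and Yau \cite{LY05}, who also proposed extracting invariants of a nodal threefold from a semistable reduction \cite{LY04}. For later developments see \cite{LLW,Galkin}. The closest recent work is that of He, Sheshmani and Yau on quantum periods of terminal Fano threefolds \cite{HSY}. They sum over lifts of the curve class to a resolution, prove by weak factorisation that the result is independent of the resolution, and compare it with the orbifold invariant. We use the same definition, and the corresponding cases of Theorems~\ref{thm:A} and~\ref{thm:C} are theirs.

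Our method is to discard terms in a degeneration formula by comparing virtual dimensions. For degenerations with a smooth double locus this goes back to \cite{LR} and to the blowup formulae of Hu and his collaborators \cite{Hu,HHKQ,HH}. The principle that a curve pays the discrepancy for passing through a singular point appears in McLean's work on Reeb orbits \cite{McLean}. Jovinelly, Lehmann and Riedl use a related count to find free rational curves in the smooth loci of terminal Fano threefolds \cite{JLR}. We apply the method to normal crossings degenerations, using the logarithmic degeneration formula \cite{ACGS,Ran,MR}.

\subsection{The key construction: logarithmic invariants without contact}
Let $Y\to X$ be a logarithmic resolution with exceptional divisor $E$. Stable logarithmic maps to $(Y|E)$ with no contact along $E$ compactify the space of complete curves in $Y\setminus E$. Their invariants are the common value of the three theories above.

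To see this we degenerate a resolution, or a smoothing, to a normal crossings variety in which $Y$ is one component and all other components lie over the singular locus. The degeneration formula has many terms, and we know nothing about the other components. But each contact with $E$ lowers the virtual dimension on $Y$ by at least the minimal discrepancy, which is positive. The insertions must all be placed on $Y$, and they leave no room for this loss. Only the term without contact survives.

\subsection{Main results}
Let $X$ be a projective terminal variety of dimension $n\geq 3$. Fix a genus $g$, a curve class $\beta$, and descendant insertions $\alpha=\tau_{k_1}(\alpha_1)\cdots\tau_{k_m}(\alpha_m)$ with $\alpha_j\in H^*(X)$. Our results concern data $(g,\beta,\alpha)$ which are \textbf{admissible} for a closed subset $Z\supseteq\Sing X$ (Definition~\ref{def:admissible}). For a threefold, all data with $\beta\neq0$ and $\alpha_j\in H^{>0}(X)$ that satisfy the usual dimension constraint are admissible for $Z=\Sing X$.

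\begin{mainthm}\label{thm:A}
Let $(g,\beta,\alpha)$ be admissible for $Z$, and let $\pi\colon Y\to X$ be a projective resolution which is an isomorphism over $X\setminus Z$. Then the sum
\[
\gw^X_{g,\beta}:=\sum_{\pi_*\beta'=\beta}\gw^Y_{g,\beta'}
\]
has finitely many nonzero terms and is independent of $Y$. The term of $\beta'$ vanishes unless $F\cdot\beta'=0$ for every $\pi$-exceptional divisor $F$.
\end{mainthm}

We can always choose $\pi$ to be an isomorphism over the smooth locus, so the invariant does not depend on $Z$ either.

\begin{mainthm}\label{thm:B}
Let $\Xc\to B$ be a flat projective family of terminal varieties over a smooth connected curve. Fix $g$, a class $b\in H_2(\Xc)$ and insertions $\alpha$ from $H^*(\Xc)$, and suppose that they are admissible on every fibre. Then
\[
\sum_{\beta\mapsto b}\gw^{\Xc_t}_{g,\beta}
\]
is independent of $t\in B$.
\end{mainthm}

When the general fibre is smooth, this identifies its Gromov--Witten invariants with those of any resolution of the special fibre.

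\begin{mainthm}\label{thm:C}
Suppose that $X$ has isolated terminal quotient singularities, and let $\Xf$ be its canonical smooth stack. If $(g,\beta,\alpha)$ is admissible for $\Sing X$, then $\gw^X_{g,\beta}$ equals the orbifold invariant $\gw^{\Xf}_{g,\beta}$ with untwisted markings.
\end{mainthm}

Section~\ref{sec:applications} gives three applications. The invariants of terminal threefolds are preserved by flops in every genus. Every terminal threefold with numerically trivial canonical class has integral Gopakumar--Vafa invariants. The quantum period of a terminal Fano variety is well defined and deformation invariant, in any dimension and with any singular locus.

\subsection{Subtleties of higher dimension}
A curve in $X$ can break into several pieces joined at a singular point. In dimension three this does not affect the virtual dimension. In dimension $n$ each additional piece gains $n-3$, and the gain can offset the discrepancies. The numerical condition in the definition of admissibility rules this out. The following example shows that the condition is needed.

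\begin{mainthm}\label{thm:D}
Let $n\geq3$ be odd and put $d=(n+3)/2$. Let $X\subseteq\PP^{n+1}$ be the cone over a smooth hypersurface of degree $d$. Let $Y$ be the blowup of the vertex, with exceptional divisor $E$ of discrepancy $(n-3)/2$, and let $X_t$ be a smooth hypersurface of degree $d$ in $\PP^{n+1}$. If $\beta'$ is the lift of the conic class with $E\cdot\beta'=0$, then
\[
\langle\pt,\pt\rangle^{Y}_{0,\beta'}=0,\qquad
\langle\pt,\pt\rangle^{X_t}_{0,2}=\frac{(d!)^2}{2d}.
\]
\end{mainthm}

The case $n=3$ shows that our results do not extend to canonical threefolds. For $n\geq5$ the cone is a terminal Gorenstein Fano variety, and it attains equality in the bound that we require to be strict for two-pointed invariants.

\subsection{Proof highlights}
Section~\ref{sec:data} defines admissibility and states the results from logarithmic Gromov--Witten theory that we use. The proofs then have three ingredients.
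\begin{itemize}
\item \textbf{Reduction to one component.} Section~\ref{sec:reduction} shows that the invariants of the general fibre of a suitable degeneration are logarithmic invariants of a single component.
\item \textbf{Prescribing that component.} Section~\ref{sec:resolutions} degenerates a given resolution so that this component is any sufficiently high logarithmic resolution. No factorisation into smooth blowups is needed. Theorems~\ref{thm:A} and~\ref{thm:B} follow.
\item \textbf{Ages as discrepancies.} In Section~\ref{sec:orbifolds} the age of an orbifold contact combines with its multiplicity to give a discrepancy. The same count then proves Theorem~\ref{thm:C}.
\end{itemize}
Theorem~\ref{thm:D} is proved in Section~\ref{sec:counterexample}.

\subsection{Prospects}
Our results are numerical. We do not treat descendants of the unit class or twisted sectors, and we do not construct a cohomological field theory. In higher dimension, Theorem~\ref{thm:D} leaves the following open.

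\begin{problem}
For an arbitrary isolated terminal singularity, find local corrections to the genus zero invariants of a resolution which make them deformation invariant.
\end{problem}

\subsection*{Conventions and notation}
We work over $\C$. Resolutions are projective. Homology has integer coefficients and cohomology has rational coefficients. For a homogeneous cohomology class, $\deg$ denotes half its cohomological degree. We omit pullbacks of insertions from the notation. The zero cycle is regarded as effective.

\section{Numerical data and logarithmic invariants}\label{sec:data}

\noindent Fix a projective terminal variety $X$ of dimension $n\geq3$, and a closed subset $Z\supseteq\Sing X$ of codimension at least two.

\subsection{Admissible data}
Let $a=a(X,Z)$ be the least discrepancy of a divisor over $X$ whose centre lies in $Z$. These divisors are exceptional and $X$ is terminal, so their discrepancies are positive multiples of $1/r$, where $r$ is the Cartier index of $K_X$. Hence $a>0$. If $Z$ is empty we take $a$ to be any sufficiently large number.

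For insertions $\alpha=\tau_{k_1}(\alpha_1)\cdots\tau_{k_m}(\alpha_m)$, a genus $g$ and a class $\beta\in H_2(X)$, put
\[
|\alpha|:=\sum_{j=1}^m(k_j+\deg\alpha_j-1),\qquad
d(g,\beta):=(n-3)(1-g)-K_X\cdot\beta .
\]
For a smooth target the dimension constraint is $|\alpha|=d(g,\beta)$.

\begin{definition}\label{def:admissible}
The data $(g,\beta,\alpha)$ are \textbf{admissible} for $Z$ if the following hold.
\begin{enumerate}[label=(A\arabic*)]
\item \textbf{Support.} Every $\alpha_j$ restricts to zero on $Z$. If $m=0$, then $\beta$ is not the class of an effective cycle on $Z$.
\item \textbf{Dimension.} $|\alpha|\geq d(g,\beta)$.
\item \textbf{Discrepancy.} At least one of the following holds:
\begin{enumerate}[label=(\alph*)]
\item $-K_X|_Z$ is nef, $g=0$ and $a\geq n-3$;
\item $-K_X|_Z$ is nef, $g\geq1$ and $a>(n-3)g$;
\item $-K_X$ is nef, $g=0$, $m\geq1$ and $a>(n-3)(m-1)/m$.
\end{enumerate}
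\end{enumerate}
Suppose that $X$ is a closed subvariety of a variety $\Xc$, that $b\in H_2(\Xc)$, and that the insertions come from $\Xc$. We call $(g,b,\alpha)$ admissible on $X$ for $Z$ if $(g,\beta,\alpha)$ is admissible for $Z$ whenever $\beta\in H_2(X)$ maps to $b$. In Theorem~\ref{thm:B} the subset $Z$ may be chosen separately on each fibre.
\end{definition}

\begin{example}\label{ex:admissible}
Take $Z=\Sing X$ and assume that $\beta\neq0$ and $|\alpha|=d(g,\beta)$. The data are admissible in each of the following cases.
\begin{enumerate}[label=(\roman*)]
\item $n=3$, the genus is arbitrary, and the $\alpha_j$ have positive degree. Here $Z$ is finite, because terminal varieties are smooth in codimension two.
\item $n=4$, the singularities are isolated and Gorenstein, $g=0$, and the $\alpha_j$ have positive degree. Here $a\geq1$.
\item $-K_X$ is nef, $g=0$, and $\alpha=\tau_k(\alpha_1)$ with $\deg\alpha_1>\dim Z$.
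\end{enumerate}
\end{example}

\subsection{Logarithmic invariants}
A \textbf{resolution of $(X,Z)$} is a resolution $\pi\colon Y\to X$ which is an isomorphism over $X\setminus Z$. It is a \textbf{logarithmic resolution} if $\pi^{-1}(Z)$ is a simple normal crossings divisor $E=\sum E_i$. In that case
\begin{equation}\label{eq:canonical}
K_Y+E=\pi^*K_X+\sum_i(a_i+1)E_i,\qquad a_i\geq a.
\end{equation}

Consider stable logarithmic maps to $(Y|E)$ of genus $g$ and class $\beta'$ \cite{Chen,AC,GS}. Suppose there are $m$ markings with contact order zero and $\ell$ markings with nonzero contact orders. The latter are vectors $(c_{ei})_i$ of nonnegative integers, indexed by $1\leq e\leq\ell$, with $\sum_e c_{ei}=E_i\cdot\beta'$. The moduli space $\mathsf M$ is proper and has a virtual class of dimension
\begin{equation}\label{eq:vdim}
\vdim\mathsf M=(n-3)(1-g)-(K_Y+E)\cdot\beta'+m+\ell.
\end{equation}
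For $\ell=0$ we write $\gw^{Y|E}_{g,\beta'}$ for the integral of $\alpha$ against this class. It is zero unless $E_i\cdot\beta'=0$ for all $i$.

We use two published results. The first is birational invariance \cite{AW}, in the case without contact.

\begin{theorem}[Abramovich--Wise]\label{thm:AW}
Let $h\colon(Y'|E')\to(Y|E)$ be a logarithmic modification of projective simple normal crossings pairs. For insertions from $Y$ we have
\[
\gw^{Y|E}_{g,\beta'}=\sum_{h_*\beta''=\beta'}\gw^{Y'|E'}_{g,\beta''}.
\]
\end{theorem}

The second is the degeneration formula. The decomposition into rigid tropical curves is due to Abramovich, Chen, Gross and Siebert \cite{ACGS}, and the gluing formula to Ranganathan \cite[Theorem~B]{Ran}. The numerical splitting is due to Maulik and Ranganathan \cite[Theorem~B]{MR}, who prove the Gromov--Witten case in every dimension. We need only the shape of the formula.

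A \textbf{semistable degeneration} is a flat projective morphism $\Wc\to B$ from a smooth variety to a smooth pointed curve, which is smooth over $B\setminus\{0\}$ and whose fibre $\Wc_0$ is a reduced simple normal crossings divisor. For $t\neq0$ and $c\in H_2(\Wc)$, let $\gw^{\Wc_t}_{g,c}$ denote the sum of the invariants of $\Wc_t$ over the classes mapping to $c$.

\begin{theorem}[Degeneration formula]\label{thm:degeneration}
For a semistable degeneration and insertions from $H^*(\Wc)$, the number $\gw^{\Wc_t}_{g,c}$ is a finite rational linear combination of products
\begin{equation}\label{eq:product}
\prod_{v\in V(\Gamma)}\int_{[\mathsf M_v]^{\mathrm{vir}}}\alpha_v\cdot\delta_v
\end{equation}
with the following properties.
\begin{enumerate}[label=(\roman*)]
\item $\Gamma$ is a connected graph with a rigid tropical map to the dual complex of $\Wc_0$. Each vertex has a genus $g_v$, an effective curve class, and a subset $\alpha_v$ of the insertions. We have $g=b_1(\Gamma)+\sum g_v$, the classes add up to $c$, and the $\alpha_v$ partition $\alpha$.
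\item Each vertex has a target $(Y_v|E_v)$, mapping to the closed stratum of $\Wc_0$ whose open cell contains $v$. If this stratum is a component $Y$, and $E$ is its intersection with the other components, then $(Y_v|E_v)$ is a logarithmic modification of $(Y|E)$.
\item $\mathsf M_v$ is a logarithmic modification of the space of stable logarithmic maps to $(Y_v|E_v)$, with the same virtual dimension. There is one marking of contact order zero for each insertion in $\alpha_v$, and one marking of nonzero contact order for each edge at $v$. The factor $\delta_v$ is a cohomology class on $\mathsf M_v$.
\item The graph with no edges and one vertex, placed at a component $Y$ and of class $\beta'$, contributes exactly $\gw^{Y|E}_{g,\beta'}$.
\end{enumerate}
\end{theorem}

\section{Reduction to the main component}\label{sec:reduction}

\noindent We show that admissibility eliminates all the graphs in Theorem~\ref{thm:degeneration} which have an edge.

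\subsection{The cost of a contact}

\begin{lemma}\label{lem:cost}
Let $(Y|E)$ be a logarithmic resolution of $(X,Z)$. With the notation of \eqref{eq:vdim},
\[
\vdim\mathsf M-m\leq d(g,\pi_*\beta')-a\ell.
\]
\end{lemma}

\begin{proof}
Substituting \eqref{eq:canonical} and $E_i\cdot\beta'=\sum_ec_{ei}$ into \eqref{eq:vdim} gives
\[
\vdim\mathsf M-m=d(g,\pi_*\beta')-\sum_{e=1}^{\ell}\Big(\sum_i(a_i+1)c_{ei}-1\Big).
\]
For each $e$ the integers $c_{ei}$ are nonnegative and not all zero. Each bracket is therefore at least $a$.
\end{proof}

The next lemma is purely numerical. It is used for both logarithmic and orbifold degenerations.

\begin{lemma}\label{lem:graph}
Let $(g,\beta,\alpha)$ be admissible for $Z$. Let $\Gamma$ be a connected graph whose vertices carry genera $g_v\geq0$, effective classes $\beta_v\in H_2(X)$ with sum $\beta$, and insertions $\alpha_v$ which partition $\alpha$. Suppose that each vertex is labelled either main or auxiliary, and that:
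\begin{enumerate}[label=(\roman*)]
\item at an auxiliary vertex, $\alpha_v$ is empty and $\beta_v$ is the class of an effective cycle on $Z$;
\item at a main vertex, $|\alpha_v|\leq d(g_v,\beta_v)-a\val(v)$.
\end{enumerate}
Then $\Gamma$ consists of one main vertex and no edges.
\end{lemma}

\begin{proof}
By (A1) there is at least one main vertex. Suppose that $\Gamma$ has an edge. Since $\Gamma$ is connected, every vertex then has valence at least one.

In cases (a) and (b) of (A3), let $S$ be the set of all main vertices. In case (c), let $S$ be the set of vertices which carry an insertion. Put $s=|S|$. Then $s\geq1$, and in case (c) we also have $s\leq m$. In every case $S$ consists of main vertices and carries all the insertions. Moreover $-K_X\cdot\beta_v\geq0$ for $v\notin S$, by the nefness hypothesis.

Sum the inequality (ii) over $S$. Using (A2), $n\geq3$ and $g_v\geq0$, we obtain
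\[
(n-3)(1-g)-K_X\cdot\beta\;\leq\;|\alpha|\;\leq\;(n-3)s-K_X\cdot\beta-as.
\]
Hence
\begin{equation}\label{eq:key}
as\leq(n-3)(s+g-1).
\end{equation}
Each case of (A3) contradicts this.
\begin{itemize}
\item In case (a), the right side of \eqref{eq:key} is at most $a(s-1)$, which is less than $as$.
\item In case (b), we have $s+g-1\leq gs$, so \eqref{eq:key} gives $a\leq(n-3)g$.
\item In case (c), \eqref{eq:key} gives $a\leq(n-3)(s-1)/s\leq(n-3)(m-1)/m$.
\end{itemize}
Thus $\Gamma$ has no edges, and so has a single vertex.
\end{proof}

\subsection{Adapted degenerations}
Let $\Xc$ be a variety containing $X$ as a closed subvariety. In our applications it is either $X$ itself or the total space of a family.

\begin{definition}
A semistable degeneration $\Wc\to B$, together with a morphism $\varphi\colon\Wc\to\Xc$ such that $\varphi(\Wc_0)\subseteq X$, is \textbf{adapted} to $(X,Z)$ if:
\begin{enumerate}[label=(\roman*)]
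\item one component $Y\subseteq\Wc_0$, called the \textbf{main component}, is a resolution of $(X,Z)$;
\item the preimage of $Z$ in $\Wc_0$ is the union of the other components.
\end{enumerate}
The intersection $E$ of $Y$ with the other components is then the preimage of $Z$ in $Y$. So $(Y|E)$ is a logarithmic resolution.
\end{definition}

\begin{proposition}\label{prop:main}
Let $\Wc$ be adapted to $(X,Z)$. Let $c\in H_2(\Wc)$ and let $\alpha$ be insertions from $\Xc$, such that $(g,\varphi_*c,\alpha)$ is admissible on $X$ for $Z$. Then for $t\neq0$,
\[
\gw^{\Wc_t}_{g,c}=\sum_{\beta'\mapsto c}\gw^{Y|E}_{g,\beta'},
\]
where the sum is over classes $\beta'\in H_2(Y)$.
\end{proposition}

\begin{proof}
Consider a graph $\Gamma$ for which one of the products \eqref{eq:product} is nonzero. Call a vertex main if it lies at the vertex $Y$ of the dual complex, and auxiliary otherwise. Let $\beta_v\in H_2(X)$ be the image of the class at $v$. The sum $\beta=\sum\beta_v$ maps to $\varphi_*c$, so $(g,\beta,\alpha)$ is admissible. We check the hypotheses of Lemma~\ref{lem:graph}.

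Every closed stratum of $\Wc_0$ other than $Y$ maps into $Z$. Hence so does the target of an auxiliary vertex. Its class is therefore effective on $Z$. Every $\alpha_j$ pulls back to zero on this target, so the vertex carries no insertion.

Let $v$ be a main vertex with $m_v$ insertions. Its integral is nonzero and $\delta_v$ has nonnegative degree, so
\[
|\alpha_v|+m_v\leq\vdim\mathsf M_v.
\]
Logarithmic modifications of the target preserve the logarithmic canonical class and the number of markings with nonzero contact. The virtual dimension may thus be computed on $(Y|E)$. Lemma~\ref{lem:cost} with $\ell=\val(v)$ gives $|\alpha_v|\leq d(g_v,\beta_v)-a\val(v)$.

By Lemma~\ref{lem:graph}, $\Gamma$ is a single main vertex. The result follows from Theorem~\ref{thm:degeneration}(iv).
\end{proof}

The degenerations that we construct will initially have nonreduced special fibres. We correct this as follows.

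\begin{construction}\label{con:semistable}
Suppose that $\Wc\to B$ satisfies all the conditions for an adapted degeneration, except that the components of $\Wc_0$ other than $Y$ may have multiplicities. By semistable reduction \cite{KKMS}, a base change totally ramified at $0$, followed by normalisation and a projective toroidal modification over the special fibre, produces a semistable degeneration $\Wc'$. Its smooth fibres are fibres of $\Wc$.

The family is smooth along $Y\setminus E$, so this open set is unchanged. The preimage of the union of the other components is the support of a Cartier divisor, and so is again a union of components. Hence $\Wc'$ is adapted.

Since $Y$ has multiplicity one, the component over it in the normalised base change is finite and birational over $Y$. It is therefore isomorphic to $Y$. The toroidal modification then replaces $(Y|E)$ by a logarithmic modification. By Theorem~\ref{thm:AW} this does not change the invariants without contact.
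\end{construction}

\section{Proof: resolutions and families}\label{sec:resolutions}

\noindent We prove Theorems~\ref{thm:A} and~\ref{thm:B} by constructing adapted degenerations.

\subsection{Degenerating a resolution}

\begin{proposition}\label{prop:resolution}
Let $(g,\beta,\alpha)$ be admissible for $Z$, and let $\pi_1\colon Y_1\to X$ be a resolution of $(X,Z)$. Let $I$ be an ideal sheaf on $Y_1$ with zero set $\pi_1^{-1}(Z)$. Suppose that its blowup $\rho\colon Y\to Y_1$ is a logarithmic resolution of $(X,Z)$, with boundary $E$. Then for every lift $\beta_1\in H_2(Y_1)$ of $\beta$,
\begin{equation}\label{eq:resolution}
\gw^{Y_1}_{g,\beta_1}=\sum_{\rho_*\beta'=\beta_1}\gw^{Y|E}_{g,\beta'}.
\end{equation}
\end{proposition}

\begin{proof}
There is a $\rho$-ample divisor supported on $E$. The classes which contribute on the right are orthogonal to it, so they have a fixed degree with respect to an ample divisor on $Y$. The sum is therefore finite.

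Blow up $Y_1\times\A^1$ along the ideal $(I,t)$, where $t$ is the coordinate on $\A^1$. The fibres over $t\neq0$ are copies of $Y_1$, and the strict transform of $Y_1\times\{0\}$ is $Y$. This strict transform is covered by the charts attached to local sections $f$ of $I$. Such a chart has coordinate ring
\[
\OO_{Y_1}[t][I/f,\,t/f]=\OO_{Y_1}[I/f][u],\qquad t=fu.
\]
It is the product of an open subset of $Y$ with an affine line. So the total space is smooth near $Y=\{u=0\}$. The special fibre $\{fu=0\}$ has simple normal crossings support there. It contains $Y$ with multiplicity one, and its other components meet $Y$ exactly in $E$. The preimage of $Z$ in the special fibre is the exceptional divisor of the blowup.

Take a logarithmic resolution of the total space and its special fibre, which is an isomorphism on the locus where they already have simple normal crossings \cite[Chapter~3]{KollarRes}. Then apply Construction~\ref{con:semistable}. We obtain a degeneration $\Wc$ adapted to $(X,Z)$, with $\Xc=X$. Its main component is a logarithmic modification of $(Y|E)$. It has a morphism to $Y_1$ which is an isomorphism on every smooth fibre.

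Sum Proposition~\ref{prop:main} over all $c\in H_2(\Wc)$ with image $\beta_1$ in $H_2(Y_1)$. The left side gives $\gw^{Y_1}_{g,\beta_1}$. By Theorem~\ref{thm:AW}, the right side gives the sum in \eqref{eq:resolution}.
\end{proof}

If $(Y|E)$ is any logarithmic resolution, we may take $Y_1=Y$ and $I=\OO_Y(-E)$. This gives
\begin{equation}\label{eq:absolute}
\gw^{Y}_{g,\beta'}=\gw^{Y|E}_{g,\beta'}\qquad\text{for every lift $\beta'$ of $\beta$.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $Y_1$ and $Y_2$ be resolutions of $(X,Z)$. By elimination of indeterminacies and principalisation, there is a logarithmic resolution $\pi\colon Y\to X$ which dominates both, is a composite of blowups with centres over $Z$, and makes the ideal $I_Z$ invertible.

The morphism $\rho_i\colon Y\to Y_i$ is projective and birational, and is an isomorphism over $X\setminus Z$. Since $Y_i$ is smooth, $\rho_i$ is the blowup of an ideal whose zero set lies over $Z$ \cite[Exercise~II.7.11]{Hartshorne}. Multiply this ideal by $I_Z\OO_{Y_i}$. The blowup is unchanged, because $I_Z\OO_Y$ is invertible, and the zero set becomes the whole preimage of $Z$. So Proposition~\ref{prop:resolution} applies to both $\rho_1$ and $\rho_2$.

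There is a $\pi$-ample divisor supported on $E$. Hence only finitely many effective lifts of $\beta$ to $Y$ are orthogonal to all components of $E$. By \eqref{eq:resolution}, only finitely many lifts $\beta_i$ of $\beta$ to $Y_i$ have a nonzero invariant, and
\[
\sum_{\beta_i\mapsto\beta}\gw^{Y_i}_{g,\beta_i}=\sum_{\pi_*\beta'=\beta}\gw^{Y|E}_{g,\beta'}\qquad(i=1,2).
\]
The right side does not depend on $i$.

Finally, let $F\subseteq Y_1$ be an exceptional divisor and suppose that $\gw^{Y_1}_{g,\beta_1}\neq0$. By \eqref{eq:resolution} we have $\beta_1=\rho_{1*}\beta'$ for a class $\beta'$ orthogonal to the components of $E$. The divisor $\rho_1^*F$ is supported on $E$, so $F\cdot\beta_1=\rho_1^*F\cdot\beta'=0$.
\end{proof}

\subsection{Degenerating a family}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Choose a resolution $\Yc\to\Xc$ which is an isomorphism over the smooth locus of $\Xc$. By flatness, this locus contains the smooth locus of every fibre. By generic smoothness there is a dense open subset $B^\circ\subseteq B$ over which $\Yc$ is smooth and each $\Yc_t\to\Xc_t$ is a resolution. For $t\in B^\circ$, Theorem~\ref{thm:A} gives
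\[
N(t):=\sum_{\beta\mapsto b}\gw^{\Xc_t}_{g,\beta}=\sum_{\beta'\mapsto b}\gw^{\Yc_t}_{g,\beta'}.
\]
Group the terms on the right by their image in $H_2(\Yc)$. Deformation invariance for smooth targets then shows that $N(t)$ is constant on $B^\circ$.

Now let $0\in B\setminus B^\circ$. Put $X=\Xc_0$, and let $Z\subseteq X$ be a subset for which the data are admissible. The map $\Yc\to\Xc$ is an isomorphism near $X\setminus Z$, and the family is smooth there. After blowups with centres over $Z$, we may assume that the preimage of $Z$ is a divisor and that the special fibre has simple normal crossings support. The strict transform of $X$ has multiplicity one. The union of the other components is the preimage of $Z$.

Shrink the base and apply Construction~\ref{con:semistable}. This gives a degeneration $\Wc$ adapted to $(X,Z)$, whose smooth fibres are among the $\Yc_t$ with $t\in B^\circ$. Let $(Y|E)$ be its main component. Sum Proposition~\ref{prop:main} over the classes $c\in H_2(\Wc)$ which map to $b$, and apply \eqref{eq:absolute} and Theorem~\ref{thm:A}. We obtain
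\[
N(t)=\sum_{\beta'\mapsto b}\gw^{Y|E}_{g,\beta'}=\sum_{\beta'\mapsto b}\gw^{Y}_{g,\beta'}=N(0).
\]
All these sums have finitely many nonzero terms, by Theorem~\ref{thm:A} and the projectivity of the family.
\end{proof}

\section{Proof: orbifolds}\label{sec:orbifolds}

\noindent Suppose that $X$ has isolated terminal quotient singularities, and put $Z=\Sing X$. \'Etale locally at a point of $Z$, the stack $\Xf$ is $[\A^n/G]$, where the finite group $G$ acts linearly and freely away from the origin. We describe the constructions at one such point and perform them at all of them.

\subsection{Two degenerations}
Let $\Wf\to\A^1$ be the blowup of $\Xf\times\A^1$ along $BG\times\{0\}$. Its general fibre is $\Xf$ and its special fibre is
\[
\widetilde\Xf\cup_D[\PP^n/G],\qquad D=[\PP^{n-1}/G],
\]
where $\sigma\colon\widetilde\Xf\to\Xf$ is the blowup of $BG$.

The strict transform of $BG\times\A^1$ is disjoint from $\widetilde\Xf$. Along it, $\Wf$ is \'etale locally $[\A^n/G]\times\A^1$, and nearby points have trivial stabiliser. Replace a neighbourhood of this locus by the functorial resolution of its coarse space, and call the result $\Wf'$. Functorial resolution commutes with smooth morphisms \cite[Chapter~3]{KollarRes}, so $\Wf'$ is smooth over $\A^1$ along the modified locus. Its general fibre $Y$ is a resolution of $(X,Z)$. Its special fibre is the union of the same stack $\widetilde\Xf$ and a smooth stack lying over $Z$, glued along $D$.

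To both families we apply the degeneration formula of Abramovich and Fantechi \cite{AF}. It expresses an invariant of the general fibre as a finite linear combination of products of the form \eqref{eq:product}, indexed by connected bipartite graphs. The vertex moduli spaces parametrise twisted stable maps to one of the two sides, relative to $D$, with one relative marking for each edge. A graph without edges contributes its relative invariant with coefficient one.

Call a vertex main if its target is $\widetilde\Xf$. At an edge $e$, let $c_e\in\Q_{>0}$ be the intersection multiplicity with $D$, and let $\age_e(T_D)$ be the age of the tangent bundle of $D$. A main vertex of class $\beta'_v$ with $m_v$ untwisted interior markings has $D\cdot\beta'_v=\sum_ec_e$. By Riemann--Roch for twisted curves \cite{AGV}, its virtual dimension is
\begin{equation}\label{eq:orbvdim}
(n-3)(1-g_v)-(K_{\widetilde\Xf}+D)\cdot\beta'_v+m_v+\sum_{e}\big(1-\age_e(T_D)\big).
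\end{equation}

\subsection{Ages and discrepancies}

\begin{lemma}\label{lem:age}
At every edge we have $nc_e+\age_e(T_D)\geq a+1$.
\end{lemma}

\begin{proof}
The standard generator of the stabiliser at the relative marking maps to an element $h\in G$ which fixes a point $[L]\in\PP^{n-1}$. The normal space to $D$ at this point is the line $L$, and $h$ acts on it by $\exp(2\pi\sqrt{-1}\,c_e)$. Write the eigenvalues of $h$ on the tangent space $\operatorname{Hom}(L,\C^n/L)$ as $\exp(2\pi\sqrt{-1}\,\theta_j)$, with $0\leq\theta_j<1$ for $2\leq j\leq n$. Then $\age_e(T_D)=\sum\theta_j$. In suitable coordinates, $h$ acts diagonally on $\C^n$ with eigenvalues $\exp(2\pi\sqrt{-1}\,w_j)$, where
\[
w=(c_e,\;c_e+\theta_2,\;\ldots,\;c_e+\theta_n).
\]

The weights $w_j$ are positive and rational. The associated monomial valuation is therefore divisorial and centred at the origin, with log discrepancy $\sum w_j$. It takes integer values on $h$-invariant functions, and hence on $G$-invariant functions. So it restricts on $\A^n/G$ to $q\operatorname{ord}_F$, for an integer $q\geq1$ and a divisor $F$ over the singular point. The quotient map is \'etale in codimension one, so it preserves log discrepancies. Thus
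\[
nc_e+\age_e(T_D)=\sum_jw_j\geq q(a+1)\geq a+1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
We have $K_{\widetilde\Xf}+D=\sigma^*K_{\Xf}+nD$. Let $\beta_v$ be the image of $\beta'_v$ in $H_2(X)$. By Lemma~\ref{lem:age}, the virtual dimension \eqref{eq:orbvdim} equals
\[
d(g_v,\beta_v)+m_v-\sum_e\big(nc_e+\age_e(T_D)-1\big)\;\leq\;d(g_v,\beta_v)+m_v-a\val(v).
\]
The targets of the other vertices map to $Z$. As in Proposition~\ref{prop:main}, every graph with a nonzero contribution satisfies the hypotheses of Lemma~\ref{lem:graph}. It is therefore a single main vertex.

This holds for both $\Wf$ and $\Wf'$. Sum each degeneration formula over the classes mapping to $\beta\in H_2(X)$. We find that $\gw^{\Xf}_{g,\beta}$ and $\sum_{\beta'\mapsto\beta}\gw^Y_{g,\beta'}$ are equal to the same sum of relative invariants of $(\widetilde\Xf|D)$ without relative markings. By Theorem~\ref{thm:A}, the second number is $\gw^X_{g,\beta}$.
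\end{proof}

\section{Applications}\label{sec:applications}

\subsection{Flops}
Let $X\to\overline X\leftarrow X^+$ be a flop of $\Q$-factorial projective terminal threefolds. Strict transform identifies their spaces of numerical divisor classes. Write $\beta\mapsto\beta^+$ for the dual identification of numerical curve classes. The invariant of a numerical class means the sum over the homology classes representing it. For smooth threefolds the following is due to Li and Ruan \cite{LR}.

\begin{corollary}
Suppose that $\beta$ has nonzero image in $\overline X$. Let $\alpha$ be insertions from $H^{>0}(\overline X)$ with $|\alpha|=-K_X\cdot\beta$. Then for every genus $g$,
\[
\gw^X_{g,\beta}=\gw^{X^+}_{g,\beta^+}.
\]
\end{corollary}

\begin{proof}
Choose a finite set $S\subseteq\overline X$ outside which $\overline X$ is smooth and both contractions are isomorphisms. Let $Z\subseteq X$ and $Z^+\subseteq X^+$ be its preimages. They have dimension at most one. The canonical classes are numerically trivial on them, and the insertions restrict to zero. Neither $\beta$ nor $\beta^+$ is supported on them, and $K_X\cdot\beta=K_{X^+}\cdot\beta^+$. So the data are admissible on both sides.

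Let $p\colon Y\to X$ and $q\colon Y\to X^+$ be a common resolution which is an isomorphism over $\overline X\setminus S$. The two maps have the same exceptional divisors. By Theorem~\ref{thm:A}, each side is a sum of invariants $\gw^Y_{g,\beta'}$ over classes $\beta'$ orthogonal to these divisors. If $H$ is a divisor on $X$ with strict transform $H^+$, then $p^*H-q^*H^+$ is exceptional. Hence $H\cdot p_*\beta'=H^+\cdot q_*\beta'$ for every such class. So $p_*\beta'$ represents $\beta$ if and only if $q_*\beta'$ represents $\beta^+$, and the two sums agree.
\end{proof}

\subsection{Gopakumar--Vafa invariants}
Let $X$ be a projective terminal threefold with $K_X\equiv0$. For $\beta\neq0$, write $N_{g,\beta}(X)$ for the invariant without insertions. Define numbers $n_{g,\beta}(X)$ by
\begin{equation}\label{eq:GV}
\sum_{g,\beta}N_{g,\beta}\,u^{2g-2}Q^\beta
=\sum_{g,\beta}n_{g,\beta}\sum_{k\geq1}\frac1k\Big(2\sin\frac{ku}{2}\Big)^{2g-2}Q^{k\beta}.
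\end{equation}
We do not assume that $X$ is Gorenstein, or that it has a smoothing or a crepant resolution.

\begin{corollary}
The numbers $n_{g,\beta}(X)$ are integers. For fixed $\beta$ they vanish when $g$ is large.
\end{corollary}

\begin{proof}
For any closed symplectic six-manifold $Y$, the same formula defines numbers $n_{g,\beta'}(Y)$ for the nonzero classes with $c_1(Y)\cdot\beta'=0$. They are integers by a theorem of Ionel and Parker \cite{IP}. For fixed $\beta'$ they vanish in large genus, by a theorem of Doan, Ionel and Walpuski \cite{DIW}.

Take a resolution $\pi\colon Y\to X$ of $(X,\Sing X)$ which has a $\pi$-ample exceptional divisor. Let $L\subseteq H_2(Y)$ be the subgroup of classes orthogonal to all exceptional divisors. Then $c_1(Y)$ vanishes on $L$, and a class lies in $L$ whenever a nonzero multiple of it does. So \eqref{eq:GV} for $Y$ can be restricted to classes in $L$.

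The map $\pi_*$ has finite fibres on the effective classes in $L$, and sends nonzero effective classes in $L$ to nonzero classes. Push the restricted identity forward and apply Theorem~\ref{thm:A}. This gives
\[
n_{g,\beta}(X)=\sum_{\beta'\in L,\ \pi_*\beta'=\beta}n_{g,\beta'}(Y),
\]
where the sum runs over a finite set of classes independent of $g$.
\end{proof}

\subsection{Quantum periods}
For a terminal Fano variety $X$ of dimension $n\geq3$, set
\[
G_X(x):=1+\sum_{k\geq2}\ \sum_{-K_X\cdot\beta=k}\langle\tau_{k-2}(\pt)\rangle^X_{0,\beta}\,x^k.
\]

\begin{corollary}
The series $G_X$ is well defined. It is constant in every flat projective family $\Xc\to B$ of terminal Fano varieties over a smooth connected curve with $K_{\Xc}$ $\Q$-Cartier. In particular, all $\Q$-Gorenstein Fano smoothings of $X$ have the same quantum period, which can be computed on any resolution of $(X,\Sing X)$.
\end{corollary}

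\begin{proof}
The data are admissible by Example~\ref{ex:admissible}(iii). In a family, the point class of the fibres is the restriction of a rational multiple of $K_{\Xc}^n$, and the anticanonical degree of a curve class depends only on its image in $H_2(\Xc)$. Apply Theorems~\ref{thm:A} and~\ref{thm:B}.
\end{proof}

\section{Counterexample}\label{sec:counterexample}

\noindent We finish with an example in which \eqref{eq:key} holds with equality, for $g=0$ and $s=2$.

\begin{proof}[Proof of Theorem~\ref{thm:D}]
Let $V=\{f=0\}\subseteq\PP^n$ be the base of the cone. The equation $f+tx_{n+1}^d=0$ defines a Gorenstein smoothing of $X$. The exceptional divisor $E\subseteq Y$ is isomorphic to $V$. By adjunction, its discrepancy is $n-d=(n-3)/2$.

Beauville computes the genus zero, degree two invariant with two point insertions for a smooth hypersurface of degree $d$ and dimension $2d-3$ \cite{Beauville}. It equals $(d!)^2/(2d)$. Since $n=2d-3$, this is the second formula.

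Projection from the vertex makes $Y$ a $\PP^1$-bundle over $V$. The hyperplane class of $V$ pulls back to $H-E$, where $H$ is the hyperplane class of $X$. We have $(H-E)\cdot\beta'=2$. A genus zero stable map of class $\beta'$ through two general points of $Y$ would therefore project to one of degree two through two general points of $V$. It suffices to show that no irreducible component of $\overline M_{0,2}(V,2)$ dominates $V\times V$.

Suppose that some component does, and consider a general map in it. We use the standard properties of free curves in characteristic zero \cite[Section~II.3]{KollarRat}.

If the image is irreducible, it is a rational curve through two general points. It is then very free, so its anticanonical degree is at least $\dim V+1=n$. But $V$ has index $n+1-d=(n-1)/2$. A curve of degree at most two has anticanonical degree at most $n-1$, a contradiction.

Otherwise the image is a union of two lines. By the same degree bound, neither line contains both general points. So each contains one of them, and both lines are free. The pullback of $T_V$ is then globally generated on every component of the source, and its first cohomology vanishes. The nodes of the source can thus be smoothed within the given component of the moduli space. This contradicts the generality of the map.

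Hence no stable map of class $\beta'$ passes through two general points of $Y$, and the invariant vanishes.
\end{proof}

For $n\geq5$, the other lifts of the conic class have the wrong virtual dimension. So the whole sum over lifts to $Y$ is zero, whereas the invariant of the smoothing is not. For the quartic fivefold the two numbers are $0$ and $72$.

\end{document}
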